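# Fast Rates and Exact Asymptotics for Expected Persistence Diagrams

Claude

*Autonomous unpublished manuscript*

## Abstract

The expected persistence diagram (EPD) of a random object is estimated by averaging $n$ independent diagrams. Divol and Lacombe showed that the worst-case risk of this average for the loss $\mathrm{OT}_p^p$ decays like $n^{-1/2}$. They asked whether some realistic assumption yields $n^{-p/2}$. We answer this question. For Čech and Rips diagrams of random point clouds on an analytic manifold, and for every stable subanalytic model, the risk is $O((\log n/n)^{p/2})$ when $1\le p\le2$. The density of the EPD may vanish, blow up or fail to exist. When the support of the EPD has positive area, no estimator can remove the logarithm. For every $p>2$, the exponent $p/2$ fails in some Čech model. For $p=2$ we also find the exact asymptotics: if the diagrams have no multiple points, then $n/\log n$ times the risk converges to the area of the support of the EPD divided by $4\pi$.

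## 1. Introduction

Topological data analysis describes the shape of a data set through its *persistence diagram* (PD), a collection of points in the half-plane $\Omega=\{(t_1,t_2):t_2>t_1\}$. Each point gives the scales at which a component, a loop or a cavity is born and dies (Edelsbrunner & Harer, 2010). PDs are compared with the partial transport metrics $\mathrm{OT}_p$. For the bottleneck metric $\mathrm{OT}_\infty$, they depend on the data in a Lipschitz way (Cohen-Steiner et al., 2007).

**Statistics with PDs.** The simplest summary of i.i.d. diagrams $\mu_1,\dots,\mu_n$ of law $P$ is their average $\overline\mu_n$. It estimates the *expected persistence diagram* $\mathbf E(P)$. For $p>1$ and diagrams with boundedly many points, Divol & Lacombe (2021) proved that $\mathbb E\,\mathrm{OT}_p^p(\overline\mu_n,\mathbf E(P))=O(n^{-1/2})$. They also showed that this rate is minimax, even among smooth EPDs. For $p=2$ it amounts to an error of $n^{-1/4}$ in the metric.

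In classical optimal transport, faster rates come from a lower bound on the density. Divol and Lacombe point out that such a bound is implausible for an EPD. Their Remark 1 leaves open whether a realistic assumption gives the rate $n^{-p/2}$.

**Contributions.** The slow rate occurs when a random excess of mass has to cross a region where the EPD is empty or thin. We show that the stability of PDs removes this obstruction for the usual geometric models. The assumptions are placed on the data, and are essentially the standard ones: a connected manifold and a sampling density bounded above and below.

- The risk is $O((\log n/n)^{p/2})$ for $1\le p\le2$, and $O(\log n/n)$ for $2<p<\infty$ (Theorem 1).
- For $p=2$ the loss has an explicit deterministic equivalent (Theorem 3). For diagrams without multiple points, it depends on $P$ only through the area of the support of the EPD.
- The rate is minimax for $1\le p\le 2$, logarithm included (Theorem 4). For $p>2$ the exponent $1$ cannot be improved for $\overline\mu_n$ (Proposition 7).
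- Smooth non-analytic manifolds and Gaussian noise cost at most a factor $n^{o(1)}$ (Theorem 5).

Section 4 draws consequences for quantization. All proofs are in the supplementary material below.

**Related Work.** Chazal & Divol (2018) introduced the EPD and used subanalytic geometry to show that it has a density. Later transport bounds, for subsampling (Cao & Monod, 2022), wavelet estimators (Häberle et al., 2024) and regression (Pegoraro & Beraha, 2026), do not go below $n^{-1/2}$. Wu et al. (2024) estimate the density in the supremum norm.

The rate $\log n/n$ for uniform points in a square is due to Ajtai et al. (1984). The constant $1/4\pi$ was predicted by Caracciolo et al. (2014) and proved by Ambrosio et al. (2019). Following Benedetto & Caglioti (2020), Ambrosio et al. (2022) obtained the constant $\text{area}/4\pi$ for Hölder densities bounded above and below on a connected Lipschitz domain. They list less regular densities as an open direction.

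We borrow from these works the splitting of the cost into a local and a global part. We also use the comparison of transport distances with negative Sobolev norms (Peyre, 2018). What is new is the control of the global part with no lower bound on the density, no regularity of the support, and dependent points. Concerning lower bounds, Niles-Weed & Berthet (2022) leave a logarithmic gap in dimension two, and Lee et al. (2026) show that a logarithm is necessary in a related testing problem.

## 2. Background

**Persistence diagrams.** We identify a PD with the counting measure of its points in $\Omega$, and drop infinite bars. We write $\mu(\phi)=\int\phi\,d\mu$. The area of a set $B$ is $|B|$, and $\operatorname{spt}\mu$ is the closed support of $\mu$.

**Metrics for PDs.** Let $\partial\Omega$ be the diagonal. Following Figalli & Gigli (2010),
$$\mathrm{OT}_p^p(\mu,\nu)=\inf_\gamma\int|x-y|^p\,d\gamma(x,y),$$
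where $\gamma$ ranges over the measures on $\overline\Omega\times\overline\Omega$ whose marginals agree with $\mu$ and $\nu$ on $\Omega$. This cost is subadditive and convex in the pair $(\mu,\nu)$. For measures of equal mass, $\mathrm{OT}_p$ is at most the Wasserstein distance $W_p$.

**Expected persistence diagrams.** For $\mu\sim P$, the EPD is $\mathbf E(P)(B)=\mathbb E\,\mu(B)$. We abbreviate it as $\rho$. To keep track of multiple points, set
$$\rho^{(2)}(B)=\mathbb E\sum_{x\in B}\mu(\{x\})^2,\qquad \kappa=\frac{d\rho^{(2)}}{d\rho}.$$
If $\mu$ has at most $M$ points, then $1\le\kappa\le M$. If it almost surely has no multiple point, then $\kappa=1$.

**Tame geometry.** *Subanalytic* means globally subanalytic. This class contains semialgebraic sets and compact analytic submanifolds, and is closed under Boolean operations and projections. *Definable* means definable in the larger structure $\mathbb R_{\mathrm{an},\exp}$, which is o-minimal (van den Dries et al., 1994). We use the cell decomposition and monotonicity theorems, with parameters (van den Dries, 1998), and the following result.

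**Theorem** (Comte et al., 2000). *If $(Y_t)$ is a subanalytic family of bounded sets of dimension at most $k$, then the $k$-dimensional volume of $Y_t$ is a polynomial in subanalytic functions of $t$ and their logarithms. In particular, it is definable.*

## 3. Minimax estimation of the EPD in tame models

Fix $L>0$, and let $T$ be the triangle $\{-L\le t_1\le t_2\le L\}$. Throughout, $n\ge2$.

**Definition 1.** A *tame model* is a family of PDs $(\mu_z)_{z\in Z}$ with the following properties.

1. $Z$ is a compact connected subanalytic set, and is a Lipschitz submanifold of a Euclidean space, of positive dimension and possibly with boundary.
2. $\mathrm{OT}_\infty(\mu_z,\mu_{z'})\le\Lambda|z-z'|$ for some constant $\Lambda$.
3. $\mu_z$ is the restriction to $\Omega$ of $\sum_{j=1}^M\delta_{F_j(z)}$, where the maps $F_j:Z\to T$ are subanalytic. They need not be continuous.

Let $\mathrm{vol}$ be the normalized volume on $Z$. For $A>1$, we let $\mathcal P_A$ be the set of laws of $\mu_z$ when $z$ has a density $h$ with respect to $\mathrm{vol}$ such that $1/A\le h\le A$.

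Consider a filtration of a fixed finite complex whose values are Lipschitz subanalytic functions of $z$. Its diagram in any degree is a tame model. Indeed, property 2 is the stability theorem, and property 3 holds because the persistence pairing depends only on the order of the filtration values.

This covers the **Čech and Rips diagrams of $m$ random points** in $\mathcal X$, with $Z=\mathcal X^m$, when $\mathcal X$ is a compact connected analytic submanifold or a semialgebraic convex body. The $m$ points may be dependent. It also covers cubical filtrations of images whose pixel values range over a cube.

**Theorem 1.** *For every tame model, every $A>1$ and every $1\le p<\infty$, there is a constant $C$ such that*
$$\sup_{P\in\mathcal P_A}\mathbb E\,\mathrm{OT}_p^p(\overline\mu_n,\mathbf E(P))\le C\left(\frac{\log n}{n}\right)^{\min(p,2)/2}.$$

The proof goes through two conditions that are stated directly on $P$.

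**Proposition 2.** *Let $P$ be a law of PDs with at most $M$ points, all in $T$. Let $R\le n$, and assume the following.*

**(S)** *$\operatorname{Var}\mu(\phi)\le K\rho(|\nabla\phi|^2)$ for every $\phi\in C^1(\mathbb R^2)$ that vanishes on $\partial\Omega$.*

**(D)** *$A^{-1}\rho\le\rho_{t_1}+\dots+\rho_{t_R}\le A\rho$, where $(\rho_t)$ is a family of measures such that $\rho_t([a,b]\times[c,d])$ is a definable function of $(t,a,b,c,d)$.*

*Then $\mathbb E\,\mathrm{OT}_2^2(\overline\mu_n,\rho)\le CR\log n/n$, where $C$ depends only on $M,L,K,A$ and the family $(\rho_t)$.*

Here is the idea. At resolution $n^{-1/2}$, the density of $\rho$ has $O(\log n)$ dyadic level sets. By (D), each of them splits into boundedly many pieces that satisfy a Poincaré inequality. By (S), balancing the mass between the pieces costs $O(1/n)$ per piece.

For $p=2$ the leading term can be computed. Set
$$\mathcal I(P)=\int_{\operatorname{spt}\mathbf E(P)}\kappa(x)\,dx.$$
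Lemma 5 shows that this is well defined. It equals $|\operatorname{spt}\mathbf E(P)|$ when the diagrams have no multiple points.

**Theorem 3.** *Let $P\in\mathcal P_A$ come from a continuous density $h$. Then, in expectation and in probability,*
$$\frac{n}{\log n}\,\mathrm{OT}_2^2(\overline\mu_n,\mathbf E(P))\longrightarrow\frac{\mathcal I(P)}{4\pi}.$$

All the laws in $\mathcal P_A$ have EPDs with the same support. If this support has positive area, the logarithm cannot be avoided by any estimator.

**Theorem 4.** *Consider a tame model whose EPDs have a support of positive area. Let $A>1$ and $1\le p\le2$. There is $c>0$ such that, for $n$ large,*
$$\inf_{\hat\mu_n}\sup_{P\in\mathcal P_A}\mathbb E\,\mathrm{OT}_p^p(\hat\mu_n,\mathbf E(P))\ge c\left(\frac{\log n}{n}\right)^{p/2}.$$
*This holds even if the estimator $\hat\mu_n$ has access to the underlying data $z_1,\dots,z_n$.*

So $\overline\mu_n$ is minimax on $\mathcal P_A$. For $p=1$, the bound in Theorem 1 of Divol & Lacombe (2021) must therefore be read with a logarithmic factor on $n^{-1/2}$, which their proof does produce.

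The exponent of $n$ does not rely on analyticity or on boundedness of the data.

**Theorem 5.** *Let $\mathcal X\subset\mathbb R^d$ be a compact connected $C^\infty$ submanifold without boundary. Let $Y$ have a density on $\mathcal X$ that is bounded above and below by positive constants. Let $\xi$ be an independent standard Gaussian vector, and let $\varsigma\ge0$. Let $P$ be the law of the Čech or Rips diagram of $m$ independent copies of $Y+\varsigma\xi$. Then, for every $\delta>0$,*
$$\mathbb E\,\mathrm{OT}_2^2(\overline\mu_n,\mathbf E(P))=O(n^{-1+\delta}).$$

**Remark 1.** Connectedness cannot be dropped. If $\mu_z$ takes two distinct constant values on two components of $Z$, the risk is of order $n^{-1/2}$.

**Remark 2.** Take $M=1$ and a point that stays far from the diagonal, so that $\mathrm{OT}_2=W_2$. Theorem 3 then gives the random matching constant $\text{area}/4\pi$ for every planar Lipschitz subanalytic image of a continuous positive density on $Z$. The image may have cusps, zeros and a singular part.

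## 4. Quantization of the EPD

Let $R_k^*$ be the smallest $\mathrm{OT}_2$ distance from $\mathbf E(P)$ to a measure with at most $k$ atoms. Let $\hat\nu_k$ be a measure with at most $k$ atoms that is closest to $\overline\mu_n$. Such minimizers exist (Divol & Lacombe, 2021, Section 4.1).

**Corollary 6.** *In a tame model, uniformly over $P\in\mathcal P_A$,*
$$\mathbb E\sup_{k\ge1}\big(\mathrm{OT}_2(\hat\nu_k,\mathbf E(P))-R_k^*\big)^2\le C\,\frac{\log n}{n}.$$
*If the support of the EPD has positive area, then $\mathrm{OT}_2(\hat\nu_k,\mathbf E(P))/R_k^*\to1$ in probability whenever $k=o(n/\log n)$. Moreover, $\hat\nu_k$ is a minimax estimator of the EPD for $k=\lceil n/\log n\rceil$.*

No margin condition is needed. The same argument with the worst-case rate would only reach $k=o(\sqrt n)$. The corollary concerns the distortion of the empirical minimizer, and says nothing about the online algorithm of Divol and Lacombe.

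## 5. Illustrations

**Loops of a point cloud.** In degree 1, Čech and Rips diagrams on $\mathcal X^m$ almost surely have no multiple points. Indeed, the edge lengths are distinct and each edge creates at most one class.

If $\mathcal X$ lies in a ball of radius $r_0$, the Čech diagram lies in a triangle of area $r_0^2/2$. The limit in Theorem 3 is then at most $r_0^2/8\pi$, whatever the manifold, the density and the number of points.

For three points in the unit disc, the Čech diagram is empty unless the triangle is acute. In that case it is the point $(r\sin\alpha,r)$, where $r\le1$ is the circumradius and $\alpha\in[\pi/3,\pi/2)$ is the largest angle. For every continuous positive sampling density, we get
$$\mathbb E\,\mathrm{OT}_2^2(\overline\mu_n,\mathbf E(P))\sim\frac{2-\sqrt3}{16\pi}\,\frac{\log n}{n}.$$

The experiment of Divol and Lacombe with $10^3$ points on a torus is also a tame model. The slope $-1/2$ that they observe for $n\le10^3$ is therefore not the asymptotic one.

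**Exponents above two.** Samples on a circle, whose diagrams are governed by spacings as in Bubenik & Kim (2007), show that $p=2$ is a true threshold.

**Proposition 7.** *Let $P$ be the law of the degree 1 Čech diagram of $m\ge3$ independent uniform points on the unit circle. For $1\le p<\infty$,*
$$\mathbb E\,\mathrm{OT}_p^p(\overline\mu_n,\mathbf E(P))\ge c\,n^{-1-p/(m-1)}.$$

For each $p>2$, the rate $n^{-p/2}$ thus fails by a power of $n$ as soon as $m>1+2p/(p-2)$. Letting $m$ grow shows that no exponent larger than $1$ holds in all tame models.

## 6. Conclusion

For the diagrams of geometric data, the empirical EPD converges in $\mathrm{OT}_2$ at the rate $\sqrt{\log n/n}$, with an explicit leading constant, and this rate is optimal. Two limits of these results should be kept in mind. First, the size $m$ of each point cloud is fixed, and we do not quantify how large $n$ must be in terms of $m$. Second, the densities $h$ used to prove Theorem 4 are not products, so a faster estimator might exist when the points of a cloud are known to be independent.

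# Supplementary Material

Constants $c,C>0$ never depend on $n$ and may change from line to line. Squares are half-open and parallel to the axes. We often use the inequality $\mu(\phi)^2\le M\mu(\phi^2)$.

## A. Proofs of Theorem 1 and Proposition 2

**Lemma 1.** *In a tame model, every $P\in\mathcal P_A$ satisfies (D) with $R=1$. It satisfies (S) with a constant $K$ that depends only on the model and $A$. Moreover, for each $\theta>0$, (S) holds with $K=\theta$ for all $\phi$ that satisfy a finite number of linear conditions.*

*Proof.* Let $\rho_0$ be the EPD for $h=1$, so that $A^{-1}\rho\le\rho_0\le A\rho$. For a rectangle $B$ we have $\rho_0(B)=\sum_j\mathrm{vol}\{F_j\in B\cap\Omega\}$. This is definable by the theorem of Comte et al., which gives (D).

Let $u(z)=\mu_z(\phi)$. Since $\phi$ vanishes on the diagonal, property 2 shows that $u$ is Lipschitz. The integer $\mu_z(\Omega)$ is a subanalytic function of $z$, so it is locally constant near almost every $z$.

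Fix such a $z$ and let $z'$ be close to it. An optimal bottleneck matching sends no point of $\mu_z$ to the diagonal. As both diagrams have the same number of points, it is a bijection between them. Hence $|\nabla u(z)|\le\Lambda\mu_z(|\nabla\phi|)$, and
$$\mathbb E|\nabla u|^2\le M\Lambda^2\rho(|\nabla\phi|^2).\tag{A.1}$$

The set $Z$ is a compact connected Lipschitz manifold. It therefore satisfies a Poincaré inequality, and $H^1(Z)$ embeds compactly in $L^2(Z)$. The first fact and (A.1) give (S). By the second, the Poincaré constant becomes as small as we wish once $u$ is orthogonal to finitely many Neumann eigenfunctions. ∎

Let $\mathcal F$ be the space of Lipschitz functions on $\mathbb R^2$ that vanish outside $\Omega$. We identify two such functions if they agree on $T$. The next lemma is a dual form of Peyre's inequality that takes the diagonal into account.

**Lemma 2.** *Let $\alpha,\beta$ be finite measures on $T\cap\Omega$, with $\alpha$ absolutely continuous, and let $W=\mathrm{OT}_2(\alpha,\beta)$. There is $\psi\in\mathcal F$, with Lipschitz constant at most $2\operatorname{diam}T$, such that*
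$$W^2\le\alpha(\psi)-\beta(\psi)\qquad\text{and}\qquad\alpha(|\nabla\psi|^2)\le4W^2.$$

*Proof.* Add an isolated point $*$ to $T$. Define a cost by
$$c(x,y)=|x-y|^2,\qquad c(x,*)=c(*,x)=\operatorname{dist}(x,\partial\Omega)^2,\qquad c(*,*)=0.$$
Then $W^2$ is the optimal cost between $\alpha+(\beta(\Omega)+1)\delta_*$ and $\beta+(\alpha(\Omega)+1)\delta_*$. Every plan between these measures charges $(*,*)$.

Kantorovich duality gives continuous functions $\psi,\chi$ such that $\psi(x)=\min_y(c(x,y)-\chi(y))$, with $\psi(x)+\chi(y)=c(x,y)$ on the support of an optimal plan. We may normalize them so that $\psi(*)=\chi(*)=0$. Then $\chi(y)\le\operatorname{dist}(y,\partial\Omega)^2$, and it follows that $\psi=0$ on the diagonal. The function $\psi$ is $(2\operatorname{diam}T)$-Lipschitz on $T$, and extends to an element of $\mathcal F$.

Since $\chi\le-\psi$, we have $W^2=\alpha(\psi)+\beta(\chi)\le\alpha(\psi)-\beta(\psi)$. Finally, let $(x,y)$ be in the support of the plan, with $x$ an interior point of $T$ at which $\psi$ is differentiable. Then $\psi-c(\cdot,y)$ is maximal at $x$, so $|\nabla\psi(x)|^2=4c(x,y)$. Integrating over $x\in T$ gives the second inequality. ∎

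**Lemma 3.** *Let $(S_t)$ be a definable family of subsets of $T$. There is $C$ with the following property. For all $t$ and all $0<r\le1$, the set $S_t$ is, up to a null set, a disjoint union of at most $|S_t|r^{-2}+C/r$ open sets $B$ such that*
$$\int_B\psi^2\le10\,r^2\int_B|\nabla\psi|^2\qquad\text{for all Lipschitz $\psi$ with }\int_B\psi=0.$$

*Proof.* Take a grid of mesh $r$. At most $|S_t|r^{-2}$ grid squares lie inside $S_t$, and they satisfy the inequality. The boundary of $S_t$ consists of boundedly many points and monotone arcs, so it meets $O(1/r)$ squares.

Rescale these squares to the unit square. Their intersections with $S_t$ then form a definable family. Up to a null set, each member of this family is a disjoint union of boundedly many cells
$$B=\{(x,y):x\in I,\ \xi(x)<y<\zeta(x)\},$$
where $\xi,\zeta:I\to[0,1]$ are $C^1$ and monotone. After a further bounded subdivision, the function
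$$\omega=\frac{\zeta-\xi}{1+|\xi'|+|\zeta'|}$$
is monotone too. It remains to bound the Poincaré constant of such a cell by $10$.

Introduce the variable $v$ defined by $dv=(1+|\xi'|+|\zeta'|)\,dx$. It ranges over an interval $(0,l)$ with $l\le3$. The map $(v,s)\mapsto(x,(1-s)\xi+s\zeta)$ is a diffeomorphism from $(0,l)\times(0,1)$ onto $B$. Its two partial derivatives have norm at most $1$, and its Jacobian is $\omega$. The Lebesgue measure on $B$ thus pulls back to the product measure $\omega\,dv\otimes ds$.

If $\omega$ is nondecreasing, the Cauchy–Schwarz inequality gives, for every Lipschitz function $g$,
$$\int_0^l(g(v)-g(l))^2\omega(v)\,dv\le l\int_0^l\!\int_v^l g'(v')^2\omega(v')\,dv'\,dv\le l^2\int_0^l g'^2\omega.$$
The nonincreasing case is symmetric. By tensorization of the variance, the Poincaré constant of $B$ is at most $l^2+1\le10$. ∎

We prove Proposition 2 together with a refinement needed for Theorem 3. Let $\mathcal G$ be a finite family of disjoint squares in $T\cap\Omega$. Assume that on each of them $\rho$ has a density bounded above and below by positive constants. Let $U$ be their union.

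For a function $\phi$, let $\Pi\phi$ be the $\rho$-average of $\phi$ on each square of $\mathcal G$, and let $\Pi\phi=\phi$ outside $U$. For a measure $\alpha$, define $\Pi\alpha$ by $(\Pi\alpha)(\phi)=\alpha(\Pi\phi)$. Note that $\Pi\rho=\rho$.

**Lemma 4.** *In a tame model with $P\in\mathcal P_A$, there is a constant $C_0$ that depends only on $M$ and $A$ such that*
$$\limsup_{n\to\infty}\frac n{\log n}\,\mathbb E\,\mathrm{OT}_2^2(\Pi\overline\mu_n,\rho)\le C_0\,|\operatorname{spt}\rho\setminus U|.$$

*Proof of Proposition 2 and Lemma 4.* For the proposition, take $\mathcal G=\emptyset$. For the lemma, take $R=1$ and $\rho_{t_1}=\rho_0$, and allow unspecified constants to depend on $\mathcal G$. Choose an integer $J$ such that $\varepsilon=2^{-J}$ lies in $(n^{-1/2}/2,\,n^{-1/2}]$.

*Step 1: reduction to a Hilbert norm.* For $\psi\in\mathcal F$, let
$$\psi_\varepsilon(x)=\int_{[0,1]^2}\psi\big(x+\varepsilon(s,-s')\big)\,ds\,ds'.$$
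This function is $C^1$. It vanishes on the diagonal, because the shift points toward the lower half-plane.

For a measure $\alpha$ on $T\cap\Omega$, define the measure $\alpha^\varepsilon$ on $\Omega$ by $\alpha^\varepsilon(\psi)=\alpha(\psi_\varepsilon)$. It is carried by $T$, and its density at $x\in\Omega$ is
$$\varepsilon^{-2}\alpha([x_1-\varepsilon,x_1]\times[x_2,x_2+\varepsilon]).$$
Also $\mathrm{OT}_2^2(\alpha,\alpha^\varepsilon)\le2\varepsilon^2\alpha(\Omega)$.

Equip $\mathcal F$ with the squared norm
$$\mathcal E(\psi)=\rho^\varepsilon(|\nabla\psi|^2)+\varepsilon^2\int_T|\nabla\psi|^2.$$
Consider the centered random linear form $\ell(\psi)=\mu(\Pi\psi_\varepsilon)-\rho(\psi_\varepsilon)$. It is continuous, since $(\Pi\mu)^\varepsilon$ and $\rho^\varepsilon$ have bounded densities. Let $\|\ell\|$ be its dual norm, and let $\overline\ell_n$ be the average of its $n$ copies. Then $\mathbb E\|\overline\ell_n\|^2=\mathbb E\|\ell\|^2/n$.

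Apply Lemma 2 to $\alpha=\rho^\varepsilon$ and $\beta=(\Pi\overline\mu_n)^\varepsilon$. It gives $W^2\le\|\overline\ell_n\|(4W^2+C\varepsilon^2)^{1/2}$, and hence $W^2\le4\|\overline\ell_n\|^2+C\varepsilon^2$. By the triangle inequality,
$$n\,\mathbb E\,\mathrm{OT}_2^2(\Pi\overline\mu_n,\rho)\le8\,\mathbb E\|\ell\|^2+C.\tag{A.2}$$

Write $V(\psi)=\mathbb E\,\ell(\psi)^2$. We now bound $V$ on a sequence of subspaces of finite codimension.

*Step 2: large scales.* Put $\phi=\psi_\varepsilon$. By Jensen's inequality, $\rho(|\nabla\phi|^2)\le\mathcal E(\psi)$. Moreover,
$$V(\psi)\le2\operatorname{Var}\mu(\phi)+2M\rho\big((\Pi\phi-\phi)^2\big).$$
By (S) and the Poincaré inequality on the squares of $\mathcal G$, we get $V\le C_1\mathcal E$ on $\mathcal F$.

In the setting of Lemma 4, fix $\theta>0$. Impose on $\phi$ the linear conditions of Lemma 1, for a small enough constant. Require also that $\phi$ has zero $\rho$-average on each cell of a fine subdivision of the squares. Then $\Pi\phi-\phi=-\phi\mathbf 1_U$, and the Poincaré inequality on the cells makes the second term small too.

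We obtain a subspace $H'$ on which $V\le\theta\mathcal E$, and whose codimension is bounded by a number $D(\theta)$ independent of $n$. For Proposition 2, simply take $\theta=C_1$, $H'=\mathcal F$ and $D(\theta)=0$.

*Step 3: intermediate scales.* Let $g_i$ be the density of $(\rho_{t_i}|_{U^c})^\varepsilon$, and let $g=\sum_ig_i$. By (D), $g_i(x)$ is a definable function of $(x,\varepsilon,t_i)$. We also have $g\le A\,d\rho^\varepsilon/dx\le AM\varepsilon^{-2}$. Put $v_k=2^k\varepsilon^2/R$, and
$$S_{i,0}=\{0<g_i\le v_0\},\qquad S_{i,k}=\{v_{k-1}<g_i\le v_k\}\quad(k\ge1).$$
These sets belong to a single definable family. As $R\le n$, only $O(J)$ values of $k$ give a nonempty set.

For $0\le j\le J$, apply Lemma 3 to every $S_{i,k}$ with $r=2^{-j}$. Let $H_j$ be the space of those $\psi$ that have zero Lebesgue integral on every resulting piece, and satisfy $\rho(\psi_\varepsilon\mathbf 1_Q)=0$ for all $Q\in\mathcal G$. Its codimension is at most
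$$D_j=a\,4^j+CRJ\,2^j,\qquad\text{where }a=\sum_i|\{g_i>0\}|\le R|T|.$$

On $S_{i,k}$ we have $g_i\le v_k\le2g_i+\varepsilon^2/R$. Summing the Poincaré inequalities over the pieces, we get for $\psi\in H_j$
$$\int\psi^2g\le10\cdot4^{-j}\int_T|\nabla\psi|^2(2g+\varepsilon^2)\le20A\,4^{-j}\mathcal E(\psi).\tag{A.3}$$
For such $\psi$ we also have $\Pi\psi_\varepsilon=\psi_\varepsilon\mathbf 1_{U^c}$. Therefore
$$V(\psi)\le M\rho(\psi_\varepsilon^2\mathbf 1_{U^c})\le MA\int\psi^2g\le20MA^2\,4^{-j}\mathcal E(\psi).$$

*Step 4: small scales.* Let $u$ be the density of $(\mu|_{U^c})^\varepsilon$. Then $u\le M\varepsilon^{-2}$ and $\mathbb Eu\le Ag$. For $\psi\in H_J$, the Cauchy–Schwarz inequality and (A.3) give
$$\mu(\Pi\psi_\varepsilon)^2=\Big(\int\psi u\Big)^2\le20A\varepsilon^2\,\mathcal E(\psi)\int_{\{g>0\}}\frac{u^2}{g}.$$
The last integral has expectation at most $MA\varepsilon^{-2}|T|$. By Bessel's inequality, every orthonormal family $(e_k)$ in $H_J$ satisfies
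$$\sum_kV(e_k)\le20MA^2|T|.$$

*Step 5: summation.* By monotone convergence, it suffices to bound the expected squared norm of $\ell$ restricted to a finite-dimensional subspace of $\mathcal F$. This quantity equals $\sum_kV(e_k)$ for any orthonormal basis of the subspace. Choose a basis adapted to the intersections of the subspace with the chain
$$\mathcal F\supset H'\supset H'\cap H_0\supset\dots\supset H'\cap H_0\cap\dots\cap H_J.$$
Steps 2 to 4 give
$$\begin{aligned}\mathbb E\|\ell\|^2&\le C_1D(\theta)+\theta D_0+\sum_{j=1}^J\min\big(\theta,\,80MA^24^{-j}\big)D_j+C\\&\le C_1D(\theta)+80MA^2aJ+C(\theta+\sqrt\theta)RJ+C,\end{aligned}$$
where $C$ does not depend on $\theta$. Together with (A.2), this proves Proposition 2.

In the setting of Lemma 4, the set $\{g>0\}$ lies within distance $2\varepsilon$ of the compact set $\operatorname{spt}\rho\setminus\operatorname{int}U$. Hence $\limsup a\le|\operatorname{spt}\rho\setminus U|$. Divide by $\log n$, let $n\to\infty$, and then let $\theta\to0$. ∎

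*Proof of Theorem 1.* The case $p=2$ follows from Lemma 1 and Proposition 2. An optimal plan for $\mathrm{OT}_2$ can be chosen on $T\times T$, with mass at most $2M$. For $p>2$, use $|x-y|^p\le(\operatorname{diam}T)^{p-2}|x-y|^2$. For $p<2$, use the inequalities of Hölder and Jensen. ∎

## B. Proof of Theorem 3

**Lemma 5.** *Assume that $h$ is continuous. There is an open subset of $\operatorname{spt}\rho$, of full area in $\operatorname{spt}\rho$, on which $\rho$ is equivalent to the Lebesgue measure. For each $\eta>0$ there is a finite family $\mathcal G$ of disjoint squares with closures in this open set, whose union $U$ satisfies $|\operatorname{spt}\rho\setminus U|\le\eta$. For each $Q\in\mathcal G$ there are constants $f_Q,\kappa_Q>0$ such that, almost everywhere on $Q$,*
$$e^{-\eta}f_Q\le\frac{d\rho}{dx}\le e^\eta f_Q,\qquad e^{-\eta}\kappa_Q\le\kappa\le e^\eta\kappa_Q.$$

*Proof.* Replace $h$ by a subanalytic step function that differs from it by a factor of at most $e^{\eta/4}$. This changes $\rho$ and $\rho^{(2)}$ by at most the same factor.

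The two new measures have definable distribution functions, since $\rho^{(2)}(B)=\sum_{j,l}\mathbb P(F_j=F_l\in B)$. These functions are $C^2$ outside a closed definable null set $\mathcal N$, which we take to contain the diagonal. Outside $\mathcal N$, both measures therefore have continuous densities.

Let $O$ be the open set of points outside $\mathcal N$ at which the first density is positive. It is definable, so its boundary is null, and $O\subset\operatorname{spt}\rho\subset\overline O\cup\mathcal N$. It remains to exhaust $O$ by small squares. ∎

Fix $0<\eta<1/2$ and such a family $\mathcal G$. Subdividing its squares preserves all these properties. Let $\sigma=\overline\mu_n-\rho$, and set
$$b(t)=\mathbb E\iint\mathbf 1\{0<|x-y|\le t\}\,d\mu(x)\,d\mu(y).$$
By dominated convergence, $b(t)\to0$ as $t\to0$.

### B.1. Upper bound

For a square $S$, let $(\lambda_k,e_k)_{k\ge1}$ be the nonconstant Neumann eigenpairs, with $e_k$ normalized in $L^2(S,dx)$. The $e_k$ are products of cosines, so
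$$e_k^2\le\frac4{|S|},\qquad\lambda_k\ge\frac{ck}{|S|},\qquad\sum_{k\le N^2}\lambda_k^{-1}=|S|\Big(\frac{\log N}{2\pi}+O(1)\Big).$$
Put $\|\beta\|_S^2=\sum_k\lambda_k^{-1}\beta(e_k)^2$.

Let $\alpha,\beta$ be measures of equal mass on $S$. The Benamou–Brenier formula gives the following bounds (Peyre, 2018, Theorem 1 and its proof). If the density of $\alpha$ is at least $f>0$, then $W_2^2(\alpha,\beta)\le4\|\alpha-\beta\|_S^2/f$. If both densities are at least $f$, the factor $4$ can be dropped.

For a square $S\subset Q\in\mathcal G$, define
$$\Pi_{S,N}\alpha=\sum_q\frac{\alpha(q)}{\rho(q)}\,\rho|_q,$$
where $q$ ranges over the cells of the $N\times N$ grid on $S$. Let $b_S=\mathbb E\iint_{S\times S}\mathbf 1\{x\ne y\}\,d\mu\,d\mu$, and note that $b_S\le M\rho(S)$. We claim that
$$n\,\mathbb E\|(\Pi_{S,N}-\Pi_{S,1})\overline\mu_n\|_S^2\le\big(e^{2\eta}\kappa_Qf_Q|S|+16b_S\big)\frac{\log N}{2\pi}+Cf_Q|S|.\tag{B.1}$$

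Indeed, the $k$-th coefficient of the measure on the left is $\sigma(\mathsf Pe_k)$. Here $\mathsf P$ is a difference of two nested conditional expectations, and hence an orthogonal projection of $L^2(\rho|_S)$ of rank less than $N^2$.

For $k\le N^2$, we separate coinciding pairs of points from distinct ones and use $(\mathsf Pe_k)^2\le16/|S|$. This gives
$$n\,\mathbb E\,\sigma(\mathsf Pe_k)^2\le\rho^{(2)}\big((\mathsf Pe_k)^2\big)+\frac{16b_S}{|S|}\le e^{2\eta}\kappa_Qf_Q+\frac{16b_S}{|S|}.$$
For $k>N^2$, we have $\lambda_k^{-1}\le C|S|/N^2$. Bessel's inequality, applied to an orthonormal basis of the range of $\mathsf P$, gives
$$\sum_kn\,\mathbb E\,\sigma(\mathsf Pe_k)^2\le M\sum_k\rho\big((\mathsf Pe_k)^2\big)\le Me^\eta f_QN^2.$$
This proves (B.1).

Take $N_1=\lceil\sqrt n/\log n\rceil$ and $N_2=\lceil\log n\rceil$. Consider the event that $e^{-\eta}\le\overline\mu_n(q)/\rho(q)\le e^\eta$ for every cell $q$ of the $N_1$-grid of every $Q\in\mathcal G$. By Bernstein's inequality, it fails with probability $O(ne^{-c\log^2n})$. Transport costs are bounded, so we may work on this event. There, both $\Pi_{Q,N_1}\overline\mu_n$ and $\Pi_{Q,1}\overline\mu_n$ have density at least $e^{-2\eta}f_Q$.

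We move the mass inside $Q$ in three stages:
$$\overline\mu_n|_Q\ \to\ \Pi_{Q,N_1N_2}\overline\mu_n\ \to\ \Pi_{Q,N_1}\overline\mu_n\ \to\ \Pi_{Q,1}\overline\mu_n.$$

1. The first stage moves mass by $O(n^{-1/2})$, so it costs $O(1/n)$.
2. The second stage is carried out separately in each cell $q$ of the $N_1$-grid. By (B.1) with $S=q$ and $N=N_2$, its total expected cost is $O((1+\log N_2)/n)=o(\log n/n)$.
3. The third stage costs at most $e^{2\eta}f_Q^{-1}\|(\Pi_{Q,N_1}-\Pi_{Q,1})\overline\mu_n\|_Q^2$. We bound this by (B.1), with $\log N_1\sim\frac12\log n$.

Summing over the squares, we obtain
$$\limsup_{n\to\infty}\frac n{\log n}\,\mathbb E\,\mathrm{OT}_2^2(\overline\mu_n,\Pi\overline\mu_n)\le\frac{e^{5\eta}\mathcal I(P)}{4\pi}+\frac{4e^{2\eta}}{\pi}\sum_{Q\in\mathcal G}\frac{b_Q}{f_Q}.$$
The last sum is at most $b(\max_Q\operatorname{diam}Q)/\min_Qf_Q$. Subdividing the squares, we can make the last term smaller than $\eta$.

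By Lemma 4, the remaining transport from $\Pi\overline\mu_n$ to $\rho$ contributes at most $C_0\eta$. Apply the triangle inequality in $L^2(\mathbb P)$ and let $\eta\to0$. This gives
$$\limsup_{n\to\infty}\frac n{\log n}\,\mathbb E\,\mathrm{OT}_2^2(\overline\mu_n,\rho)\le\frac{\mathcal I(P)}{4\pi}.$$

### B.2. Lower bound

Fix a smooth radial function $0\le\chi\le1$ that equals $1$ on $B(0,1/2)$ and is supported in $B(0,1)$. For $0<r<s/2$, define a truncated Green function by
$$\Gamma(x)=\frac1{2\pi}\int_r^s\chi(x/t)\,\frac{dt}t.$$
It is nonnegative and supported in $B(0,s)$, and $\int\Gamma\le Cs^2$. It satisfies $|\nabla^k\Gamma(x)|\le C_k(r+|x|)^{-k}$ for $k\ge1$. On the annulus $r\le|x|\le s/2$, it equals $-\frac1{2\pi}\log|x|$ plus a constant. Consequently,
$$\Gamma(0)=\frac{\log(s/r)}{2\pi},\qquad\|\nabla\Gamma\|_2^2=\frac{\log(s/r)}{2\pi}+O(1),\qquad\|\Delta\Gamma\|_1\le C.\tag{B.2}$$

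Fix a small $s$, and take $r=\log n/\sqrt n$. Let $Q^-$ be the set of points of $Q$ at distance more than $s$ from its boundary. Put
$$w=\sum_{Q\in\mathcal G}f_Q^{-1}\mathbf 1_{Q^-},\qquad\phi=\Gamma*(w\sigma).$$
The function $\phi$ is smooth and vanishes outside $U$.

At each point, $\nabla^2\phi$ is an average of $n$ centered i.i.d. terms. These terms are $O(r^{-2})$ and have variance $O(r^{-2})$. Moreover, $\nabla^2\phi$ is $O(r^{-3})$-Lipschitz. Bernstein's inequality on a net of polynomial size shows that $\|\nabla^2\phi\|_\infty\le\eta$ outside an event of probability $O(n^{-2})$.

When this bound holds, we have for all $x,y$
$$2\phi(y)-2\phi(x)\le|\nabla\phi(x)|^2+(1+\eta)|x-y|^2.$$
Integrate this against an optimal plan from $\rho$ to $\overline\mu_n$, noting that $\phi$ and $\nabla\phi$ vanish on the diagonal. Since $|\sigma(\phi)|\le C\log n$ in all cases,
$$(1+\eta)\,\mathbb E\,\mathrm{OT}_2^2(\overline\mu_n,\rho)\ge2\,\mathbb E\,\sigma(\phi)-\mathbb E\,\rho(|\nabla\phi|^2)-o(1/n).$$

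As $\Gamma\ge0$, keeping only the coinciding pairs of points gives
$$n\,\mathbb E\,\sigma(\phi)=\mathbb E\,\mu\big(\Gamma*(w\mu)\big)-\rho\big(\Gamma*(w\rho)\big)\ge\Gamma(0)\rho^{(2)}(w)-C.$$
Next, two translates of $\nabla\Gamma$ whose centers are more than $2s$ apart are orthogonal. Hence
$$n\,\mathbb E\,\rho(|\nabla\phi|^2)\le e^\eta\sum_Qf_Q^{-1}\,\mathbb E\|\nabla\Gamma*(\mu|_{Q^-})\|_2^2\le e^\eta\|\nabla\Gamma\|_2^2\big(\rho^{(2)}(w)+\|w\|_\infty b(2s)\big).$$

By (B.2), both $\Gamma(0)$ and $\|\nabla\Gamma\|_2^2$ are equivalent to $\log n/4\pi$. As $s\to0$, we have $b(2s)\to0$, and $\rho^{(2)}(w)$ converges to a limit that is at least $e^{-\eta}(\mathcal I(P)-M\eta)$. Letting $n\to\infty$ and then $s\to0$, we find
$$\liminf_{n\to\infty}\frac n{\log n}\,\mathbb E\,\mathrm{OT}_2^2(\overline\mu_n,\rho)\ge\frac{(2-e^\eta)e^{-\eta}}{1+\eta}\cdot\frac{\mathcal I(P)-M\eta}{4\pi}.$$
Letting $\eta\to0$ proves the convergence in expectation.

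### B.3. Concentration

We argue as in Ambrosio et al. (2019, Remark 4.7). By property 2 and subadditivity, $\mathrm{OT}_2(\overline\mu_n,\rho)$ is a $\Lambda\sqrt{2M/n}$-Lipschitz function of $(z_1,\dots,z_n)$. The tensorized Poincaré inequality bounds its variance by $C/n=o(\log n/n)$. Convergence in probability follows. ∎

## C. Proof of Theorem 4

*Step 1: a square that isolates points.* Let $Z^\delta$ be the subanalytic set of those $z$ for which distinct points of $\mu_z$ are more than $\delta$ apart. As $\delta\downarrow0$, the measure $\int_{Z^\delta}\mu_z\,d\mathrm{vol}$ increases to $\rho_0$. By Lemma 5, it is not singular for some $\delta>0$.

The distribution function of this measure is definable. As in the proof of Lemma 5, it therefore has a density bounded below by a positive constant on some square $Q\subset\Omega$. Passing to a subsquare, we may assume that $\operatorname{diam}Q<\delta$ and $\rho_0(Q)<1/2$. For $z\in Z^\delta$, the measure $\mu_z|_Q$ is then either zero or a single atom, of mass between $1$ and $M$.

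*Step 2: the prior.* Divide $Q$ into cells $q$ of side $r\asymp n^{-1/4}$. The sets $\{z\in Z^\delta:\mu_z(q)>0\}$ are disjoint, and each has volume at least $cr^2$. The set $\{z:\mu_z(Q)=0\}$ has volume at least $1/2$.

We can thus choose pairwise disjoint sets $Z_q,Z_q'$, all of the same volume $v=c_0r^2$, such that
$$Z_q\subset\{z\in Z^\delta:\mu_z(q)>0\},\qquad Z'_q\subset\{z:\mu_z(Q)=0\}.$$
Put $\tau=(nv)^{-1/2}$, which tends to $0$. For independent uniform signs $\omega=(\omega_q)$, let
$$h_\omega=1+\tau\sum_q\omega_q(\mathbf 1_{Z_q}-\mathbf 1_{Z'_q}).$$
For $n$ large, this density defines a law in $\mathcal P_A$. Let $\rho_\omega$ be its EPD.

Let $N_q$ and $N_q'$ count the observations in $Z_q$ and $Z_q'$. Given the data, the signs are independent, with posterior odds $\big(\frac{1+\tau}{1-\tau}\big)^{N_q-N_q'}$. A direct computation gives $\tau^2\,\mathbb E(N_q-N_q')^2\le6$. So, with probability at least $1/2$, these odds lie in a fixed compact subset of $(0,\infty)$.

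Let $\omega'$ be a draw from the posterior, independent of $\omega$ given the data. Then $\mathbb P(\omega_q\ne\omega'_q)\ge c$. Given the data, the differences $\omega_q-\omega_q'$ are independent and symmetric. For any estimator $\hat\mu_n$, the triangle inequality and Hölder's inequality give
$$2\,\mathbb E\,\mathrm{OT}_p(\hat\mu_n,\rho_\omega)\ge\mathbb E\,\mathrm{OT}_p(\rho_\omega,\rho_{\omega'})\ge(2M)^{1/p-1}\,\mathbb E\,\mathrm{OT}_1(\rho_\omega,\rho_{\omega'}).\tag{C.1}$$

*Step 3: a weak-type inequality.* Let $s$ be a quarter of the side of $Q$. Define $\Gamma$ and $Q^-$ as in Section B.2, with the present values of $r$ and $s$. For $x\in Q^-$, set
$$X(x)=\partial_1\Gamma*(\rho_\omega-\rho_{\omega'})(x).$$

Integrating along the segments of an optimal plan produces a vector measure $\mathbf j$ with two properties. Its total variation is at most $\mathrm{OT}_1(\rho_\omega,\rho_{\omega'})$, and $(\rho_\omega-\rho_{\omega'})(\phi)=\int\nabla\phi\cdot d\mathbf j$ for every smooth $\phi$ that vanishes on the diagonal. Hence $|X|=|\nabla\partial_1\Gamma*\mathbf j|$ on $Q^-$.

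The kernel $\nabla\partial_1\Gamma$ has Fourier transform bounded by $\|\Delta\Gamma\|_1\le C$, and its gradient is bounded by $C|x|^{-3}$. Both bounds are uniform in $r$. The Calderón–Zygmund weak $(1,1)$ inequality (Stein, 1970, Chapter II, §2) extends to finite measures by mollification. It gives, for all $\lambda>0$,
$$\lambda\,|\{x\in Q^-:|X(x)|>\lambda\}|\le C\,\mathrm{OT}_1(\rho_\omega,\rho_{\omega'}).\tag{C.2}$$

*Step 4: the size of $X$.* For $x\in Q^-$, we have
$$X(x)=\tau\sum_q(\omega_q-\omega_q')a_q,\qquad a_q=\int_{Z_q}\partial_1\Gamma*\mu_z(x)\,d\mathrm{vol}(z).$$
Consider the sector of points $y$ such that $|y_2-x_2|\le y_1-x_1$ and $r\le|y-x|\le s/2$. On this sector, $\partial_1\Gamma(x-y)\ge c/|x-y|$. Summing over the cells that it contains, we get
$$\Sigma^2:=\tau^2\sum_qa_q^2\ge c\,\tau^2v^2r^{-2}\log(s/r)\ge c\,\frac{\log n}n.$$

By conditional independence and symmetry, $\mathbb EX(x)^2\ge c\Sigma^2$ and $\mathbb EX(x)^4\le48\Sigma^4$. The Paley–Zygmund inequality then gives
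$$\mathbb P\Big(|X(x)|>c\sqrt{\log n/n}\Big)\ge c,$$
uniformly over $x\in Q^-$.

Taking expectations in (C.2), we find $\mathbb E\,\mathrm{OT}_1(\rho_\omega,\rho_{\omega'})\ge c\sqrt{\log n/n}$. The theorem follows from (C.1) and Jensen's inequality. ∎

## D. Remaining proofs

*Proof of Theorem 5.* By Whitney (1936), there are a compact connected analytic submanifold $\mathcal X_0\subset\mathbb R^N$ and a smooth map $\Theta:\mathbb R^N\to\mathbb R^d$ that sends $\mathcal X_0$ diffeomorphically onto $\mathcal X$. Write $Y=\Theta(Y_0)$.

Fix a large integer $k$, and let $\tau=n^{-1/2k}$. Let $\Theta_\tau$ be a tensor-product spline approximation of $\Theta$, of degree $k$, on the grid of mesh $\tau$. Near $\mathcal X_0$, it has a bounded Lipschitz constant and satisfies $|\Theta_\tau-\Theta|\le C\tau^k$.

Let $L_n=4\sqrt{\log n}$. Define $\xi'$ from $\xi$ by resampling each coordinate that falls outside $[-L_n,L_n]$ from the Gaussian law conditioned on this interval. Then $\mathbb E|\xi-\xi'|^2\le C/n$.

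Let $\mu'$ be the diagram of the $m$ points $\Theta_\tau(Y_0)+\varsigma\xi'$. The number of points of either diagram is bounded in terms of $m$. By stability, $\mathbb E\,\mathrm{OT}_2^2(\mu,\mu')\le C/n$. By convexity and the triangle inequality, it is enough to prove the theorem for $\mu'$.

Shrink $\mu'$ by the factor $L_n$, so that it lies in a fixed triangle $T$. It is a subanalytic function of a random point of $\mathcal X_0^m\times[-L_n,L_n]^{dm}$, with a bounded Lipschitz constant. The law of this point has a bounded Poincaré constant, by tensorization and because a standard Gaussian conditioned on an interval has Poincaré constant at most $1$. So (A.1) gives (S) with a constant $K$ independent of $n$.

Cut the parameter space along the grid of mesh $\tau$ in the manifold coordinates, and along a grid of mesh $1/L_n$ in the noise coordinates. This gives $R\le C\tau^{-Nm}L_n^{2dm}$ pieces. On each piece, $\Theta_\tau$ is a polynomial of fixed degree, and the density is within a bounded factor of a constant.

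Replace the density on each piece by that constant. By the theorem of Comte et al., the contributions of the pieces to the EPD then belong to one definable family. Its parameters are the polynomial coefficients, the position and size of the piece, $L_n$, and the constant. Thus (D) holds.

For $k>Nm/2$ and $n$ large, we have $R\le n$. Undoing the scaling, Proposition 2 bounds the risk by
$$CL_n^2R\,\frac{\log n}n\le Cn^{-1+Nm/2k}(\log n)^{dm+2}.$$
It remains to choose $k>Nm/2\delta$. ∎

*Proof of Corollary 6.* Let $\nu_k$ be an optimal quantizer of $\rho$, and let $W=\mathrm{OT}_2(\overline\mu_n,\rho)$. Then
$$R_k^*\le\mathrm{OT}_2(\hat\nu_k,\rho)\le\mathrm{OT}_2(\nu_k,\overline\mu_n)+W\le R_k^*+2W.$$
The first claim follows from Theorem 1.

Placing atoms on a grid shows that $R_k^*\le Ck^{-1/2}$. If the support has positive area, then $\rho$ has a density bounded below on a square away from the diagonal. For any $k$ atoms, half of this square lies at distance at least $ck^{-1/2}$ from all of them, so $R_k^*\ge ck^{-1/2}$. These two bounds and Theorem 4 give the other claims. ∎

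*Proof of Proposition 7.* Let $\vartheta$ be the largest angular gap between consecutive sample points. The Voronoi cells are sectors with apex at the center of the circle.

For a radius $t<1$, the balls restricted to their cells meet only when the points are consecutive. Their nerve is thus a subgraph of a cycle. It is the whole cycle exactly when $\vartheta<\pi$ and $t\ge\sin(\vartheta/2)$. For $t\ge1$, the union of the balls is star-shaped. So the diagram is the single point $(\sin(\vartheta/2),1)$ if $\vartheta<\pi$, and is empty otherwise.

The normalized gaps are uniform on a simplex. For small $u>0$, the event $\{\vartheta/2\pi\le1/m+u\}$ is a copy of this simplex scaled by $mu$, so it has probability $(mu)^{m-1}$. With $x_0=(\sin(\pi/m),1)$, it follows that $\rho(B(x_0,t))\asymp t^{m-1}$ for small $t$.

Choose $t=c\,n^{-1/(m-1)}$ such that $\rho(B(x_0,t))\le1/2n$ and $t$ is less than the distance from $x_0$ to the diagonal. With probability at least $1/2$, the ball $B(x_0,t)$ contains no point of $\overline\mu_n$. The mass $\rho(B(x_0,t/2))\ge c/n$ must then travel a distance of at least $t/2$. This costs at least $c\,n^{-1-p/(m-1)}$. ∎
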